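\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\INF}{\mathbf{INF}^{\iota}}
\newcommand{\CNF}{\mathbf{CNF}^{\iota}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Sound}{\mathrm{Sound}}
\newcommand{\Comment}{\bigskip\noindent\textsc{Comment.} }

\begin{document}
\title{A Beth Theorem for Rules of Inference: Quantifiers, Term-Forming Operators and Definite Descriptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper determines which extensional quantifiers and term-forming operators can be defined by first-order rules of inference in intuitionist and classical negative free logic. Rules characterise their operators uniquely and are conservative over every other system of rules if and only if they amount to explicit first-order definitions. In particular, every term-forming operator so defined is a definite description. The rules may have any shape and may nest their operators at will. More is shown for classical logic. Unique and conservative rules that are not explicit have a conservative companion, together with which they refute the existence of an infinite domain. If they relativise to subdomains, they are already inconsistent with a consistent first-order theory given by one axiom schema. Belnap's two conditions on their own, with auxiliary operators permitted, reach exactly the quantifiers of second-order logic.
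\end{abstract}

\section{Introduction}
Russell explained `the $F$' by showing how to do without it. Proof-theoretic semantics offers another kind of explanation, on which an expression receives its meaning from rules of inference. Tennant gave such rules for the description operator in negative free logic and went on to propose a general pattern for abstraction operators.\footnote{See \cite[Sec.~7.10]{tennant78} and \cite{tennant04}. Indrzejczak \cite{indrzejczak} develops the general theory of term-forming operators in sequent calculus.} K\"urbis \cite{kurbis} proved normalisation theorems for the intuitionist and classical logics of descriptions that result. He ends with the prospect that term-forming operators in general may be defined by rules, and leaves open what is required for this beyond normalisation.\footnote{His later work \cite{kurbis26} finds the prospects in positive free logic less encouraging.} The present paper asks how far that prospect extends. Which operators can rules define?

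Belnap \cite{belnap} set two conditions. The rules must be \emph{conservative}: they prove nothing new in the old vocabulary. And they must be \emph{unique}: two operators that obey them are provably equivalent. For a predicate governed by axioms, uniqueness is implicit definability, and Beth's theorem \cite{beth} turns it into an explicit definition. Do\v sen and Schroeder-Heister \cite{dosen88} pointed out that this step fails for schemata and rules, because their instances may mix the two operators being compared. The ancestral, for instance, has unique and conservative rules and no first-order definition.

Conservativeness, however, depends on what else is in the language.\footnote{Dummett \cite[Ch.~11]{dummett} calls conservativeness over the rest of the language \emph{total harmony}.} A logical expression is meant to be available in any subject, whatever rules are in force there. So call rules \emph{totally conservative} if they are conservative over every other system of rules. The main result is that this is exactly what Beth's theorem needs:

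\begin{quote}
\emph{In intuitionist and in classical negative free logic, first-order rules are unique and totally conservative if and only if they are equivalent to explicit first-order definitions} (Theorems \ref{int} and \ref{class}).
\end{quote}

\noindent The term-forming operators that rules can define in this sense are therefore precisely the definite descriptions.

One may suspect that total conservativeness excludes so much only because it is tested against eccentric systems. Two further results for classical logic speak against this. The offending system can be chosen to be conservative itself (Theorem \ref{class}). And for rules that relativise to subdomains, as those for the ancestral do, it can be chosen to be an ordinary first-order theory with an axiom schema and no new operators (Theorem \ref{pure}). I shall also measure what is admitted if only Belnap's conditions are imposed (Theorem \ref{so}).

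Earlier results of this kind make assumptions of two sorts. The functional completeness theorems of Zucker and Tragesser \cite{zuckertragesser} and Schroeder-Heister \cite{sh84} prescribe the shape of the rules. Feferman \cite{feferman}, building on Zucker \cite{zucker}, assumes a classical quantifier that is the unique solution of a second-order condition in every Henkin model, and shows that it is first-order definable.\footnote{Engstr\"om \cite{engstrom} gives a shorter proof. Walsh \cite{walsh} obtains definability theorems from absoluteness between Henkin models. Gruza and {\L}e{\l}yk \cite{gruza} study uniqueness properties of first-order schemata in their own right.} Here no shape is prescribed and no interpretation is assumed to exist. Most of the work goes into producing one from a hypothesis about derivability. Borrowed techniques are credited where they are used.

\section{Systems of Rules for Intuitionist and Classical Free Logic}
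\subsection{Preliminaries}
$\LL$ is either of the systems $\INF$ and $\CNF$ of \cite[Sec.~2]{kurbis}. I call its expressions \emph{base} expressions. The terms are parameters and descriptions $\iota xF$. There are predicate letters of every arity, including $0$. The rules for the connectives are the usual ones, and $\top$ is $\bot\to\bot$. The rules $(\forall E)$ and $(\exists I)$ have an additional premise $\exists!t$, which says that $t$ refers, and $(\forall I)$ and $(\exists E)$ discharge $\exists!a$. Identity is governed by Leibniz's law and the inference from $\exists!t$ to $t=t$. The rule of atomic denotation infers $\exists!t$ from an atomic formula with $t$ as an argument. Tennant's rules for $\iota$ are equivalent to Lambert's axiom, and I use them in that form:
\[\forall y\,(\iota xF=y\leftrightarrow\forall x(F\leftrightarrow x=y)).\]
The domain may be empty. A \emph{sentence} contains neither parameters nor free variables. Classically, Russell's analysis turns base sentences into ordinary first-order sentences.

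An \emph{abstract} $\lambda\bar xA$ is a formula with some variables marked. It may have further free variables. A letter $P$ is identified with $\lambda\bar xP\bar x$, and $\bar A\equiv\bar B$ says that two lists of abstracts are coextensive. To \emph{substitute} $\lambda\bar xA$ for $P$ is to replace each $P\bar t$ by $\exists\bar x(\bar x=\bar t\land A)$. This respects atomic denotation. If the $\bar t$ are bound variables, the result is equivalent to $A$ with $\bar t$ for $\bar x$, and I write it so.

An \emph{operator} $O$ applies to a fixed finite list of abstracts of fixed arities. It is a \emph{quantifier} if $O\bar A$ is a formula, so that connectives are included, and \emph{term-forming} if $O\bar A$ is a term. A term $t$ can be passed to an operator as $\lambda x\,x=t$. Write $O\bar A\simeq O\bar B$ for $O\bar A\leftrightarrow O\bar B$ in the first case and for $\forall y(O\bar A=y\leftrightarrow O\bar B=y)$ in the second. Every operator comes with the schema of \emph{extensionality}
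\[\bar R\equiv\bar P\to O\bar R\simeq O\bar P,\]
so equivalents may be replaced for each other throughout.

A \emph{relation-valued} operator is a quantifier $F$ with the schema $F(\bar R,U)\leftrightarrow\exists\bar y(U\bar y\land F(\bar R,\lambda\bar x\,\bar x=\bar y))$. In this case $F\bar A$ denotes the abstract $\lambda\bar y\,F(\bar A,\lambda\bar x\,\bar x=\bar y)$.

\subsection{Stipulations and Contexts}
\begin{definition}
A \emph{schema} is a sentence in which some predicate letters are declared schematic. Its \emph{instances} are the universal closures of the results of substituting parameter-free abstracts for these letters. The abstracts may be taken from the whole of the language in use. A \emph{stipulation} consists of finitely many new operators and finitely many schemata in which all predicate letters are schematic.
\end{definition}

\noindent A rule of natural deduction amounts to a schema if its only eigenvariables are individual parameters that are assumed to refer, as in the rules for $\forall$, $\exists$ and $\iota$. One replaces each subdeduction by a universally quantified implication. These are the rules I call \emph{first-order}. They need not divide into introduction and elimination rules.

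\begin{definition}
A \emph{context} consists of any operators and any schemata. It may also have rules `from $\sigma$ infer $\rho$' in which one schematic letter of $\sigma$, absent from $\rho$, is an \emph{eigenletter}. In an application, abstracts are put for the other schematic letters. For the eigenletter one puts a predicate letter that occurs neither in these abstracts nor in an open assumption and is not among the non-schematic letters of the context. A context without such rules is \emph{first-order}.
\end{definition}

\noindent Stipulations are contexts, and so are theories such as Peano arithmetic. When systems are combined, as in $S+T$, their operators are taken to be distinct and their schemata apply to the joint language. $S'$ is a copy of $S$ with operators $O'$.

\begin{definition}
An operator $O$ is \emph{unique} in the stipulation $S$ if $S+S'\vdash O\bar R\simeq O'\bar R$, and $S$ is \emph{unique} if all its operators are. $S$ is \emph{conservative over} $T$ if every sentence in the language of $T$ that is derivable in $S+T$ is derivable in $T$. It is \emph{conservative} if this holds for the empty context, and \emph{totally conservative} if it holds for every context.
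\end{definition}

\begin{definition}
A \emph{proposal} for $S$ assigns to each operator $O$ a closed base expression $\theta_O(\bar R)$ with no letters other than $\bar R$. This is a sentence if $O$ is a quantifier and a description if $O$ is term-forming. The proposal is a \emph{solution} if replacing the operators accordingly turns the schemata of $S$ into theorems of $\LL$. $S$ is \emph{explicit} if it has a solution such that $S\vdash O\bar R\simeq\theta_O(\bar R)$ for each $O$.
\end{definition}

\noindent Thus an explicit stipulation is deductively equivalent to a list of abbreviations.

\subsection{Two Simplifying Lemmas}
\begin{lemma}\label{easy}
(a) An explicit stipulation is unique and totally conservative. (b) A unique stipulation with a solution is explicit. (c) A conservative stipulation that derives $O\bar R\simeq\theta_O(\bar R)$ for each $O$, for some proposal, is explicit.
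\end{lemma}

\begin{proof}
(a) $O$ and $O'$ are both equivalent to $\theta_O$. Given a deduction in $S+T$, replace the operators of $S$ by the solution. Axioms of $S$ become theorems of $T$, axioms and inferences of $T$ remain such, and a conclusion in the language of $T$ is untouched. (b) Replace the operators of $S'$ by the solution in the deductions that establish uniqueness. (c) By replacement of equivalents, $S$ derives the translations of its schemata. These are base sentences and hence theorems of $\LL$.
\end{proof}

\begin{lemma}\label{single}
For every stipulation $S$ there is a stipulation $S^*$ with one operator, a quantifier, and one schema, such that $S+T$ and $S^*+T$ have the same consequences in the language of any context $T$, and $S^*$ is unique, or explicit, just in case $S$ is.
\end{lemma}

\begin{proof}
Trade each term-forming operator $\tau$ for a quantifier $q$ by
\[q(\bar A,B):=\exists y(\tau\bar A=y\land By),\qquad \tau\bar A:=\iota y\,q(\bar A,\lambda x\,x=y).\]
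Then trade the quantifiers $q_1,\ldots,q_r$ for
\[O(\bar A_1,\ldots,\bar A_r,p_1,\ldots,p_r):=\textstyle\bigvee_i(p_i\land q_i\bar A_i).\]
We recover $q_i\bar A$ by putting $\bar A$ for $\bar A_i$, $\top$ for $p_i$ and $\bot$ elsewhere. Let $e$ translate the old operators into the new one and $e'$ the new one into the old. Each old operator is equivalent to its translation under $e'e$ by extensionality alone. The schema of $S^*$ is the conjunction of the $e$-translations of the schemata of $S$ and the equivalence of $O$ with its translation under $ee'$. Then $e$ and $e'$ take axioms to theorems, are inverse up to provable equivalence, and leave all other vocabulary alone. The claims follow by translating deductions.
\end{proof}

\noindent Unless stated otherwise, $S$ from now on has a single quantifier $O$ and a single schema $\sigma(\bar P)$.

\section{Preliminaries to Definability}
\subsection{Dialogues}
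A deduction of uniqueness can be read as an exchange in which $O$ and $O'$ answer questions about each other's earlier answers. In this section $S$ may have several quantifiers.

\begin{definition}
A \emph{dialogue} is a finite sequence of equivalences
\[\forall\bar z\,(Z_j\bar z\leftrightarrow O_j\bar Q_j(\bar z))\tag{$D_j$}\]
for $j=1,\ldots,m$. The $Z_j$ are new letters, and the $\bar Q_j(\bar z)$ are base abstracts in the letters $\bar R,Z_1,\ldots,Z_{j-1}$. Step $j$ is \emph{left} if $O_j$ belongs to $S$ and \emph{right} if it belongs to $S'$. $D_1$ is $Z_1\leftrightarrow O\bar R$ and $D_2$ is $Z_2\leftrightarrow O'\bar R$.
\end{definition}

\noindent To \emph{unnest} an expression, take an innermost subformula beginning with an operator, let $\bar z$ be its free variables, append an equivalence for it to the dialogue, replace it by the new $Z_j\bar z$, and repeat. The result is a base expression. It is equivalent to the original one by extensionality and the steps appended.

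\begin{lemma}\label{dialogue}
If $O$ is unique in $S$, there are a dialogue and base sentences $\Gamma$, $\Gamma'$ in the letters $\bar R,Z_1,\ldots,Z_m$ such that

(i) $\Gamma$ is derivable in $S$ from the left steps, and $\Gamma'$ in $S'$ from the right steps;

(ii) $\Gamma,\Gamma'\vdash_{\LL}Z_1\leftrightarrow Z_2$.
\end{lemma}

\begin{proof}
Take a deduction of $O\bar R\leftrightarrow O'\bar R$, and put $\bot$ for all letters other than $\bar R$. Treat each instance $\forall\bar u\,\sigma(\bar A)$ of a schema of $S$ used in it, extensionality apart, in two stages. First unnest $\bar A$, and call the result $\bar B$ a \emph{left test}. Then unnest $\forall\bar u\,\sigma(\bar B)$. The second stage appends only left steps. Let $\Gamma$ be the conjunction of the sentences so obtained and the \emph{congruences}
\[\forall\bar z\bar w\,(\bar Q_i(\bar z)\equiv\bar Q_j(\bar w)\to(Z_i\bar z\leftrightarrow Z_j\bar w))\]
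for left steps $i,j$ with $O_i=O_j$. Define right tests and $\Gamma'$ in the same way from $S'$. As $\forall\bar u\,\sigma(\bar B)$ is itself an axiom of $S$, (i) holds.

The original instances follow from $\Gamma$, $\Gamma'$, the dialogue and extensionality, and so does $Z_1\leftrightarrow Z_2$. In this deduction replace each operator $F$ by\footnote{This is Ackermann's elimination of function symbols \cite{ackermann}, one type higher.}
\[F\bar A:=\textstyle\bigvee_{j:\,O_j=F}\exists\bar z\,(\bar A\equiv\bar Q_j(\bar z)\land Z_j\bar z).\]
Extensionality becomes a theorem of $\LL$, and each $D_j$ becomes a consequence of the congruences. This gives (ii).
\end{proof}

\subsection{What Belnap's Conditions Admit}\label{belnapsec}
The logic in this section is classical.

\begin{definition}
A \emph{frame} is a set $M$ with a family $\D$ of relations on it that contains every relation first-order definable, with parameters, from members of $\D$. It is \emph{full} if it contains all relations. An \emph{argument} for $O$ is a tuple from $\D$ of the arities $O$ requires. An \emph{interpretation} of $S$ assigns truth values to the arguments of each of its quantifiers, in such a way that, for all values of the letters in $\D$, every formula defines a member of $\D$ and the schemata are true.
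\end{definition}

\noindent By Henkin's construction, a sentence is derivable in $S$ if and only if it is true in all interpretations on all frames.\footnote{This is the completeness theorem for weak models, as in \cite{keisler}. The frame consists of the definable relations.} Given Lemma \ref{dialogue}, let $\Theta(\bar R)$ be the second-order sentence
\[\mathsf Q_1Z_1\ldots\mathsf Q_mZ_m\,(\Gamma\land Z_1),\]
where $\mathsf Q_j$ is $\exists$ for left steps and $\forall$ for right steps.

\begin{lemma}\label{theta}
If $O$ is unique in $S$, then in every interpretation $O\bar R$ is equivalent to $\Theta(\bar R)$, with the quantifiers of $\Theta$ ranging over the frame.
\end{lemma}

\begin{proof}
If $O\bar R$ is true, choose each left $Z_j$ according to $D_j$. Then $Z_1$ is true, and so is $\Gamma$ by (i). Conversely, if $\Theta(\bar R)$ is true, choose each right $Z_j$ according to $D_j$, reading the operators of $S'$ as those of $S$. We obtain $\Gamma$, $Z_1$ and $\Gamma'$. By (ii) $Z_2$ is true, which is to say $O\bar R$.
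\end{proof}

\begin{theorem}\label{so}
Let $K$ assign to each set a function from the arguments on its full frame to truth values. Then $K$ is defined by a second-order sentence if and only if there is a stipulation for quantifiers, one of which, $O$, is unique, that has on every full frame an interpretation in which $O$ is $K$. Any such stipulation is conservative.
\end{theorem}

\begin{proof}
From right to left use Lemma \ref{theta}. For the converse, write the sentence as $\mathsf Q_1Y_1\ldots\mathsf Q_nY_n\,\varphi_n$ with $\varphi_n$ first-order. Introduce relation-valued Skolem operators $F_j$, and obtain $\varphi_{j-1}$ from $\varphi_j$ by putting $F_j(\bar R,Y_1,\ldots,Y_{j-1})$ for $Y_j$. Stipulate $\varphi_j\to\varphi_{j-1}$ if $\mathsf Q_j$ is $\exists$, and $\varphi_{j-1}\to\varphi_j$ if it is $\forall$. Finally stipulate $O\bar R\leftrightarrow\varphi_0$. The axiom of choice provides the interpretations.

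Uniqueness follows from $\varphi_j\leftrightarrow\varphi_j'$, which is proved by downward induction. In the existential case, $\varphi_{j-1}$ is $\varphi_j(F_j)$, which gives $\varphi_j'(F_j)$ and so $\varphi'_{j-1}$. In the universal case, $\varphi_{j-1}$ gives $\varphi_j(F_j')$ and so $\varphi_j'(F_j')$, which is $\varphi'_{j-1}$. The converse implications are symmetric. Conservativeness holds because every structure carries an interpretation.
\end{proof}

\noindent First-order logic is exceeded even without auxiliary operators. Stipulate that $R^+$ is transitive, includes $R$, and is included in every transitive $P$ that includes $R$. Substituting each copy of $R^+$ for $P$ in the other's schema shows uniqueness. The ancestral interprets the stipulation on every full frame, so it is conservative. It is not explicit, as the ancestral is not first-order definable.

\section{Definability in $\INF$}
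\begin{theorem}\label{int}
In intuitionist negative free logic, a stipulation is unique and totally conservative if and only if it is explicit.
\end{theorem}

\begin{proof}
One direction is Lemma \ref{easy}(a). For the other, take the dialogue of Lemma \ref{dialogue}. Let $T$ have quantifiers $G_0,\ldots,G_{m-1}$, let $G_m$ stand for $\Gamma$, and for $1\le j\le m$ let $T$ permit the inference
\[\frac{G_j(\bar R,Z_1,\ldots,Z_j)}{G_{j-1}(\bar R,Z_1,\ldots,Z_{j-1})}\]
For left $j$ this is a schema in the form of an implication. For right $j$ it is a rule with eigenletter $Z_j$.

In $\Gamma$, substitute for the left letters in turn the abstracts their steps prescribe, leaving the right letters in place. By (i) the result is derivable in $S$. The abstracts before place $j$ do not contain a right letter $Z_j$, so the $m$ inferences can be applied from the last to the first. Thus $S+T\vdash G_0\bar R$, and by total conservativeness $T\vdash G_0\bar R$.

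We extract witnesses by a version of the slash of Kleene \cite{kleene} and Aczel \cite{aczel}. Call a sequence $(\bar A,A_1,\ldots,A_j)$ of base abstracts without free variables \emph{good} if it can be continued by such abstracts $A_{j+1},\ldots,A_m$ so that $\vdash_{\LL}\Gamma(\bar A,A_1,\ldots,A_m)$ and, for each right $i>j$, $A_i$ is a predicate letter occurring in no earlier member of the sequence. These letters can be renamed at will. Hence goodness is preserved if the given abstracts are replaced by provably coextensive ones.

Let $A^\circ$ result from $A$ by putting $\top$ for all subformulas beginning with one of $G_0,\ldots,G_{m-1}$. If $\Delta\vdash_TA$, then $\Delta^\circ\vdash_{\LL}A^\circ$. Define the \emph{slashed} formulas as follows.

\medskip
(a) $\bot$, atomic formulas and formulas $\exists xA$ are never slashed.

(b) $A\land B$ is slashed if both conjuncts are, and $A\lor B$ if one disjunct is.

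(c) $A\to B$ is slashed if $\vdash_{\LL}(A\to B)^\circ$, and $B$ is slashed in case $A$ is.

(d) $\forall xA$ is slashed if $\vdash_{\LL}(\forall xA)^\circ$.

(e) For $j<m$, $G_j(\bar A,A_1,\ldots,A_j)$ is slashed if $(\bar A^\circ,A_1^\circ,\ldots,A_j^\circ)$ is good.
\medskip

\noindent If $A$ is slashed, then $\vdash_{\LL}A^\circ$. I claim that if the open assumptions of a deduction in $T$ are slashed, so is its conclusion. The proof is by induction on the deduction.

The rules for the connectives are immediate from (a)--(c), where for $(\to I)$ the required provability comes from translating the deduction by $^\circ$. The same translation deals with $(\forall I)$, with Lambert's axiom, and with every instance of a schema whose universal closure binds a variable. The rules $(\forall E)$, $(\exists I)$, $(\exists E)$, the rules for identity and atomic denotation each have an atomic or existential premise above which they discharge nothing. By the induction hypothesis and (a) they cannot be the last rule. The remaining instances of extensionality are slashed because goodness respects provable coextensiveness. Finally, if the premise of one of the displayed inferences is slashed, the translations of its arguments form a good sequence. For $j=m$ this is because the translation of the premise is provable. The sequence remains good when its last member is dropped. For right $j$ this is what the condition on the eigenletter ensures. So the conclusion of the inference is slashed, and the claim is proved.

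Hence $\bar R$ is good, and $\vdash_{\LL}\Gamma(\bar R,A_1,\ldots,A_m)$ for suitable $A_i$. Put $\iota x\bot$ for all parameters, and $\bot$ for all letters other than $\bar R$ and the right $A_i$. Then $A_1$ is a base sentence $\theta(\bar R)$. Now substitute for the right letters $A_i$, in increasing order, the abstracts $\lambda\bar z\,O'\bar Q_i(\bar z)$ formed from the preceding members of the sequence. No substitution affects an earlier member. We obtain abstracts of which $\Gamma$ is provable and for which the right steps hold, so that $S'$ derives $\Gamma'$ of them by (i). The first two are $\theta(\bar R)$ and $O'\bar R$. By (ii), $S'\vdash\theta(\bar R)\leftrightarrow O'\bar R$. Lemma \ref{easy}(c) completes the proof.
\end{proof}

\noindent \textsc{Comment.} The context $T$ has only introduction rules. Rules with eigenletters are familiar from the study of harmony \cite{sh14}. Some care over contexts is to be expected here: in intuitionist propositional logic, the modal operator of the calculus KM is unique and not definable, yet by Kuznetsov's theorem it is conservative over all schemata in the old vocabulary \cite{muravitsky}.

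\section{Definability in $\CNF$}
The slash is not available classically. I shall show instead that total conservativeness yields an interpretation on one special frame, and that such an interpretation is first-order. Throughout this section $S$ is unique and conservative, and $m$ is the length of its dialogue.

\subsection{Rich Frames}
\begin{definition}
An infinite frame $(M,\D)$ is \emph{rich} if, whenever $\bar R$ is a finite tuple from $\D$ and $U$ is a first-order theory in finitely many letters $\bar R,\bar Y$ that is consistent with the theory of $(M,\bar R)$, some $\bar Y$ from $\D$ make $(M,\bar R,\bar Y)$ a model of $U$.
\end{definition}

\noindent The notion is a variant of resplendency \cite{barwiseschlipf}.

\begin{lemma}\label{rich}
There is a rich frame. In every rich frame:

(a) each theory in finitely many letters with an infinite model is realised;

(b) each type consistent with the theory of $(M,\bar R)$ is realised;

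(c) elementarily equivalent tuples agree on $\Theta$.
\end{lemma}

\begin{proof}
Start with an infinite set. Given a structure, name all its elements and definable relations, and add to its elementary diagram a copy of every theory $U$ as in the definition, each with fresh letters $\bar Y$. The result is consistent by compactness and repeated use of Robinson's joint consistency theorem.\footnote{Two consistent theories that contain the same complete theory in their common language have a consistent union \cite{changkeisler}.} A model of it is an expansion of an elementary extension. Repeat this $\omega$ times, and let $\D$ consist of the relations definable with parameters in the union. Any finite tuple from $\D$ is defined at some stage and keeps its theory thereafter, so the frame is rich.

For (a) take $\bar R$ empty. For (b) use letters for singletons. For (c), note that if $(M,\bar R)$ and $(M,\bar R')$ are elementarily equivalent, then for each $Y\in\D$ there is $Y'\in\D$ such that $(M,\bar R,Y)$ and $(M,\bar R',Y')$ are, and proceed by induction on the prefix.
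\end{proof}

\noindent Fix a rich frame. By (a), $\D$ contains a bijection from $M^2$ to $M$, and I write $\langle\bar b\rangle$ for the resulting codes of tuples. A \emph{list} is a tuple from $\D$ in which each relation has one extra place. Its \emph{entry} at $b\in M$ is the tuple of sections at $b$. By coding, finitely many families of the same type, each defined from members of $\D$ with any number of parameters, can be arranged as the entries of one list.

\begin{lemma}\label{richexplicit}
If $S$ has an interpretation on the rich frame, then $S$ is explicit.
\end{lemma}

\begin{proof}
By Lemmas \ref{theta} and \ref{rich}(c), the value of $O\bar R$ depends only on the theory of $(M,\bar R)$. Suppose no base sentence agrees with $O$ on all arguments. There are only finitely many sentences of a given quantifier rank, up to equivalence. So for each $n$ there are two arguments that agree on all sentences of rank $n$ and receive different values. Take models with domain $\omega$ of these countably many theories, make them the sections of a single structure on $\omega$, and realise its theory by a list with entries $\bar R^b$. By Lemma \ref{rich}(b), each of the theories is that of some $\bar R^b$. The set $X$ of those $b$ for which $O\bar R^b$ is true belongs to $\D$. Consider the conditions that $b\in X$, that $c\notin X$, and that $\bar R^b$ and $\bar R^c$ satisfy the same sentences. They are finitely satisfiable, and hence realised. This contradicts the first sentence of the proof.

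So some base sentence $\theta$ agrees with $O$. By Lemma \ref{rich}(a), the result of putting $\theta$ for $O$ in $\sigma$ is true in all infinite structures. By compactness it is true in all structures with at least $k$ elements, for some $k$.

Let $e<k$. As $S$ is conservative, it is consistent with there being exactly $e$ things, and so has an interpretation on a frame of size $e$. This frame is full. By Lemma \ref{theta} the interpretation is invariant under isomorphisms, so a base sentence $\theta_e$ defines it on structures of that size. Combining $\theta$ and the $\theta_e$ by cases on the size of the domain gives a solution. Apply Lemma \ref{easy}(b).
\end{proof}

\subsection{A Problem Solved by Lists}
If there is no interpretation on the rich frame, we should like to record this in a context, whose operators refute any candidate put to them. The problem is that schemata are instantiated with free variables. The context would have to refute all members of a family of candidates at once, by a definable family of refutations, and there need be none. The solution is to let the defender of $S$ offer a whole list of alternative answers, of which only one has to survive. A strategy against such a defender does yield a context. Uniqueness will then show that the concession costs nothing.

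\begin{definition}\label{game}
A \emph{test} is a tuple from $\D$ of the arities of $\bar P$. In each round of the \emph{game}, Challenger plays a list of arguments and a list of tests, and Defender replies with a list of subsets of $M$. A \emph{thread} selects one entry $X_i$ from the reply in each round $i$. It \emph{answers} the argument at $b$ in round $i$ with `true' if $b\in X_i$, and with `false' otherwise. A thread is \emph{sound} if it gives no argument both answers and fails none of the tests played. It \emph{fails} $\bar P$ if evaluating $\sigma(\bar P)$ from the inside out, for all values of the bound variables, calls only for arguments that it has answered, and yields `false'. Defender wins the game of $N$ rounds if there is a sound thread at the end.
\end{definition}

\noindent An initial part of a sound thread is sound. Soundness is expressed by a base sentence $\Sound(C_1,X_1,\ldots,C_N,X_N)$, where the $C_i$ are Challenger's moves. As the game has finite length, one of the players has a winning strategy.

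Let $\Inf(E)$ say that $E$ is the graph of an injection of the domain into itself that is not surjective.

\begin{lemma}\label{challenger}
If Challenger has a winning strategy in the game of $N$ rounds, there is a conservative stipulation $T$ such that $S+T\vdash\neg\Inf(E)$.
\end{lemma}

\begin{proof}
Let $F_i$ be a tuple of relation-valued operators with $i-1$ monadic arguments and values of the arities of a move of Challenger's. The schema of $T$ is
\[\Inf(E)\to\neg\Sound(F_1,X_1,F_2(X_1),X_2,\ldots,F_N(X_1,\ldots,X_{N-1}),X_N).\]
For $X_1,\ldots,X_N$ in turn substitute the abstract that holds of $b$ if $O$ is true of the argument at $b$ in $F_i(X_1,\ldots,X_{i-1})$. These answers agree with $O$, so $S$ derives their soundness. Hence $S+T\vdash\neg\Inf(E)$.

To show that $T$ is conservative, let $A$ be a satisfiable base sentence, and take finitely many instances of the schema. It suffices to satisfy them together with $A$, interpreting the $F_i$ by functions on all relations of the domain. If $A$ has a finite model, any functions will do. Otherwise interpret all predicate letters in $\D$ so that $A$ is true.

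Let $c_i(\mathcal X_1,\ldots,\mathcal X_{i-1})$ be the move that Challenger's strategy prescribes after the replies $\mathcal X_1,\ldots,\mathcal X_{i-1}$. We shall \emph{register} finitely many lists of subsets of $M$, one after another. If $X$ is an entry of a registered list, let $\ell(X)$ be the first such list, and for sets of this kind put
\[F_i(X_1,\ldots,X_{i-1}):=c_i(\ell(X_1),\ldots,\ell(X_{i-1})).\]
Registering further lists does not alter values already given. At any stage, these values are first-order definable by cases from the registered lists and finitely many moves of Challenger's, all of which are in $\D$.

Now go through the abstracts that stand in the chosen instances as arguments of an $F_i$ or in the place of an $X_i$, taking each after those that it contains. When we reach one, all applications of the $F_i$ within it have been given values, for all values of the variables. So the sets that it defines, as its free variables vary, form a list. Register this list. At the end, extend the $F_i$ arbitrarily.

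In any of the instances, and for any values of the variables, the sets $X_1,\ldots,X_N$ then form a thread through the replies $\ell(X_1),\ldots,\ell(X_N)$ in a play in which Challenger follows her strategy. This thread is not sound, so the instance is true.
\end{proof}

\noindent The next lemma plays threads off against each other, as rival provers are in a refereed game \cite{feigekilian}.

\begin{lemma}\label{interrogation}
Let two games be in progress, possibly identical, and let $\mathcal R$ be a list of arguments. Challenger can play $m+1$ further rounds in both so that, whatever the replies, every sound thread of the first and every sound thread of the second answer all entries of $\mathcal R$, and answer them alike. Her list of tests in the first of these rounds may be chosen freely.
\end{lemma}

\begin{proof}
Challenger makes the same moves in both games. Number the new rounds from $1$. For $j\le m$, let $\mathcal X_j$ be the reply in round $j$ of the first game if step $j$ of the dialogue is left, and of the second game if it is right. Write $\mathcal X_j^e$ for its entry at $e$, and $\bar R^b$ for the entry of $\mathcal R$ at $b$.

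We define relations $Z_j^{b,\bar e}$ for $b\in M$ and $\bar e\in M^m$, depending only on $b,e_1,\ldots,e_j$. In round $j$, Challenger plays the list of arguments whose entry at $\langle b,e_1,\ldots,e_{j-1},\bar z\rangle$ is $\bar Q_j(\bar z)$, evaluated with $\bar R^b,Z_1^{b,\bar e},\ldots,Z_{j-1}^{b,\bar e}$ for its letters. After the replies put
\[Z_j^{b,\bar e}=\{\bar z:\langle b,e_1,\ldots,e_{j-1},\bar z\rangle\in\mathcal X_j^{e_j}\}.\]
These relations are definable in $\D$ uniformly in $b$ and $\bar e$, so the moves are legal. In round $m+1$ she plays a list containing all values of the left and right tests from the proof of Lemma \ref{dialogue}, for all $b$ and $\bar e$ and all values of their free variables. The other parts of her moves are arbitrary.

Take a sound thread of each game. Choose $e_j$ so that $\mathcal X_j^{e_j}$ is the entry selected by the first thread if $j$ is left, and by the second if $j$ is right. Read $O$ and $O'$ as functions on all tuples of relations that extend the answers of the first and the second thread, respectively. Fix $b$. Then $\bar R^b$ and the $Z_j^{b,\bar e}$ satisfy the dialogue, and every argument in a left step has been answered by the first thread. By the construction of the dialogue, these arguments include all that are called for in evaluating $\sigma$ at the left tests. The thread fails none of these tests, so $\sigma$ is true of them. The congruences are true as well. Hence $\Gamma$ is true, and in the same way so is $\Gamma'$. By Lemma \ref{dialogue}(ii), $Z_1^{b,\bar e}$ and $Z_2^{b,\bar e}$ agree, and these are the answers of the two threads to $\bar R^b$.
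\end{proof}

\begin{lemma}\label{defender}
If Defender has a winning strategy in the game of $2m+2$ rounds, then $S$ has an interpretation on the rich frame.
\end{lemma}

\begin{proof}
Call a truth value \emph{tenable} for an argument $\bar R$ if there is a position at which every sound thread gives this answer to $\bar R$, and from which Defender can ensure that a sound thread remains after $m+1$ further rounds.

At most one value is tenable. Given two such positions, apply Lemma \ref{interrogation} to them and the list with constant entry $\bar R$. A sound thread remains in each game. They extend sound threads of the two positions, and they answer $\bar R$ alike.

Now let $\mathcal R$ be any list of arguments and $\bar P$ any test. Start a game in which Defender follows his strategy. Apply Lemma \ref{interrogation} to this one game and $\mathcal R$, with $\bar P$ among the tests. After $m+1$ rounds there is a sound thread, all sound threads answer the entries of $\mathcal R$ alike, and Defender can survive $m+1$ more rounds. So these answers are tenable.

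It follows that every argument has exactly one tenable value. Let this be its value under $O$. The set of $b$ such that $O$ is true of the entry of $\mathcal R$ at $b$ can be read off from a sound thread, and so belongs to $\D$. By induction and coding, every formula therefore defines a member of $\D$. Finally, given a test $\bar P$, the arguments called for in evaluating $\sigma(\bar P)$ under $O$ can be collected in a list $\mathcal R$. By the previous paragraph there is a thread that agrees with $O$ on $\mathcal R$ and does not fail $\bar P$. Hence $\sigma(\bar P)$ is true.
\end{proof}

\subsection{Definability}
\begin{theorem}\label{class}
In classical negative free logic, let $S$ be a unique and conservative stipulation. Then either $S$ is explicit, or there is a conservative stipulation $T$ such that $S+T\vdash\neg\Inf(E)$. Consequently the following are equivalent for any stipulation:

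(a) it is explicit;

(b) it is unique and totally conservative;

(c) it is unique, and its union with every conservative stipulation is conservative.
\end{theorem}

\begin{proof}
By Lemma \ref{single} we may assume one quantifier and one schema. Consider the game of $2m+2$ rounds. If Defender wins, apply Lemmas \ref{defender} and \ref{richexplicit}. If Challenger wins, apply Lemma \ref{challenger}. This proves the first claim. (a) implies (b) by Lemma \ref{easy}, and (b) plainly implies (c). Given (c), the stipulation is conservative, as the empty stipulation is, and the second alternative is excluded, as $\Inf(E)$ is satisfiable. So (a) holds.
\end{proof}

\begin{corollary}\label{descr}
In either logic, let $\tau$ be a term-forming operator of a unique and totally conservative stipulation $S$. Then there is a base formula $\theta(\bar R,y)$ such that
\[S\vdash\forall z\,(\tau\bar R=z\leftrightarrow\iota y\,\theta(\bar R,y)=z).\]
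Conversely, every such equivalence, with no letters but $\bar R$, is a unique and totally conservative stipulation.
\end{corollary}

\begin{proof}
From Theorems \ref{int} and \ref{class}.
\end{proof}

\noindent \textsc{Comment.} It follows that $\tau$ obeys Tennant's rules, with $\theta(\bar A,y)$ in the place of $F$. Unfolding the definitions turns any deduction from $S$ into one in $\LL$, and K\"urbis's theorems \cite[Secs 6 and 8]{kurbis} then provide a normal deduction in an equivalent system. In this sense normalisation need not be demanded separately. It comes with uniqueness and total conservativeness, and his two theorems already cover every operator that meets these conditions.

\subsection{Failure of Definability with Auxiliary Operators}
The proof of Theorem \ref{int} shows that a quantifier which is unique in a totally conservative stipulation has an explicit definition, even if other quantifiers of the stipulation are not unique. Classically this is false. Let $g$ be relation-valued and $O$ a quantifier, both without arguments, and stipulate
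\[\Inf(P)\to\Inf(g),\qquad O\leftrightarrow\Inf(g).\]
$O$ is unique, as in Theorem \ref{so}. On full frames it says that the domain is infinite, so it has no explicit definition.

Yet the stipulation is totally conservative. Suppose that with its help a context $T$ derives one of its own sentences $A$, and rename eigenletters so that they do not occur in $A$. Putting a new letter $Y$ for $g$, and $\Inf(Y)$ for $O$, shows that $\Inf(Y)\vdash_TA$. By substitution, $T$ derives from $\neg A$ the universal closure of $\neg\Inf(B)$ for every abstract $B$. Next put the empty relation for $g$, and $\bot$ for $O$. All instances of the two schemata then follow from $\neg A$. So $\neg A\vdash_TA$, and $T\vdash A$.

\section{Contexts without Operators}
The context in Lemma \ref{challenger} has operators of its own. For rules that apply within any subdomain they can be avoided. The logic is again classical, and $S$ has the form given by Lemma \ref{single}.

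\begin{definition}
$S$ \emph{relativises} if there is a sentence $\rho(D,\bar R)$ in its language, with $D$ monadic, such that $S$ derives the result of restricting all variables in $\sigma$ to $D$ and reading $O$ as $\rho(D,\cdot)$.
\end{definition}

\noindent Explicit stipulations relativise, with the restriction of $\theta_O$ to $D$ as $\rho$. So do the rules for the ancestral, which is the same whether or not it is formed within a set on which $R$ lives.

\begin{theorem}\label{pure}
Let $S$ be unique and relativise. Then either $S$ is explicit, or $S$ is inconsistent with a consistent context that consists of a single schema in the base language. Hence a stipulation is explicit if and only if it is unique, relativises, and is conservative over every first-order context without operators.
\end{theorem}

\begin{proof}
Consider an interpretation of $S$ on a frame, and a set $D$ in the frame. Then $\rho(D,\cdot)$ interprets $S$ on the frame of those relations that lie within $D$. By Lemma \ref{theta} it is defined there by $\Theta$. So $S$ derives that $\rho$ is \emph{invariant}: it takes the same value on $(D,\bar R)$ and $(D',\bar R')$ if some relation of the frame is an isomorphism between them.

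Unnest $\sigma(\bar P)$. This gives a base sentence $\sigma^\flat(\bar P,V_1,\ldots,V_d)$, in which $V_j\bar z$ stands for $O\bar K_j(\bar z)$, where the $\bar K_j$ are base abstracts in $\bar P,V_1,\ldots,V_{j-1}$.

Give each of the letters $D,\bar P,\bar R,V_1,\ldots,V_d$ an extra place, written as a subscript $v$, and understand all relations with subscript $v$ as restricted to $D_v$. Add a monadic letter $H$, and a four-place letter $E$ with binary sections $E_{vw}$. Let $\chi$ be the base sentence that says, for all $v$ and $w$:

\medskip
(a) $\sigma^\flat$ holds in the structure $(D_v,\bar P_v,\bar V_v)$;

(b) if $E_{vw}$ is an isomorphism from $(D_v,\bar R_v)$ to $(D_w,\bar R_w)$, then $Hv\leftrightarrow Hw$;

(c) for each $j$ and all $\bar z$ in $D_v$, if $E_{vw}$ is an isomorphism from $D_v$ with the value of $\bar K_j(\bar z)$ in $(D_v,\bar P_v,\bar V_v)$ to $(D_w,\bar R_w)$, then $V_{j,v}\bar z\leftrightarrow Hw$.
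\medskip

\noindent Let $T$ be the schema $\neg\chi$, with only $H$ and the $V_j$ schematic. Put $\rho(D_v,\bar R_v)$ for $Hv$ and, in turn, $\rho(D_v,\bar K_j(\bar z))$ for $V_{j,v}\bar z$. Then $S$ derives (a) because it relativises, and (b) and (c) by invariance. So $S+T$ is inconsistent. It remains to show that if $T$ is inconsistent, then $S$ is explicit.

If $T$ is inconsistent, finitely many of its instances are jointly unsatisfiable. So there are finitely many first-order formulas $B(x,u_1,\ldots,u_p)$ with the following property. In every structure for $D,\bar P,\bar R,E$, the sentence $\chi$ is true for some $H$ and $\bar V$, where $H$ is defined by one of these formulas with some values for the $u_i$. Treat the $u_i$ as monadic letters for singletons.

We use Gaifman's theorem \cite{gaifman}. Call two elements neighbours if they occur together in a tuple of one of the relations. The theorem says that every first-order formula $B(x)$ in a relational language is equivalent to a Boolean combination of sentences and \emph{local} formulas, whose quantifiers are restricted to the elements within some fixed distance $r$ of $x$. Choose one $r$ for all our formulas, and let $q$ bound the quantifier rank of the local formulas, written out in full.

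Now build a structure. For each initial segment $M$ of $\omega$, the empty one and $\omega$ included, and each choice of $\bar P$ on $M$, take a node, called a \emph{root}. For each choice of $\bar R$ on $M$, attach to this root a \emph{path} of $(p+1)(2r+1)$ further nodes. Give every node $v$ its own copy $D_v$ of $M$. At the root, $\bar P_v$ is the copy of $\bar P$. At each node of the path, $\bar R_v$ is the copy of $\bar R$. If $w$ immediately follows $v$, then $E_{vw}$ is the natural bijection between their copies. Nothing else is related. The domain consists of the nodes and the copies. Take $H$ and $\bar V$ as in the paragraph before last.

Each path has $2r+1$ consecutive nodes such that no $u_i$ is among them or in their copies. Let $v$ be the middle one. All elements within distance $r$ of $v$ lie in the substructure formed by these nodes and their copies, so local formulas can be evaluated there. This substructure consists of $2r+1$ copies of $(M,\bar R)$, linked in a fixed way. Its theory of rank $q$, with $v$ distinguished, is determined by the theory of rank $q$ of $(M,\bar R)$: in the Ehrenfeucht--Fra\"iss\'e game, reply in the corresponding copy, using one strategy for all copies. So the truth value of $Hv$ depends only on the theory of rank $q$ of $(M,\bar R)$. By (b), $H$ is constant along the path. There are finitely many such theories. Hence there is a single base sentence $\theta(\bar R)$ such that, on every path, $H$ holds just in case $\theta$ is true in the structure $(M,\bar R)$ that the path carries.

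Consider a root $v$. Every value of $\bar K_j(\bar z)$ at $v$ is carried by a path attached to $v$. Applying (c) to the first node of that path gives $V_{j,v}\bar z\leftrightarrow\theta(\bar K_j(\bar z))$. By (a), the result of putting $\theta$ for $O$ in $\sigma$ is true in $(M,\bar P)$. Every countable structure is isomorphic to one at a root, so this sentence is valid. Thus $\theta$ is a solution, and $S$ is explicit by Lemma \ref{easy}(b).
\end{proof}

\noindent \textsc{Comment.} Someone who accepts a theory with an axiom schema, and means the schema to hold for whatever predicates may later be defined, will expect a mere definition to be harmless. By Theorem \ref{pure}, every unique and relativising stipulation that goes beyond first-order logic disappoints this expectation for some consistent theory. This need not be a reason to reject the ancestral. It is a reason to regard its rules as a substantial assumption.

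\section{Conclusion}
Belnap's two conditions do not confine definition by rules to first-order logic. They do so once conservativeness is required in every context, and this holds in intuitionist and in classical negative free logic for rules of any shape. For term-forming operators the outcome is Russellian: those that rules can define are the definite descriptions with a first-order matrix, and the rules for $\iota$ suffice for all of them.

The theorems concern extensional operators and rules whose predicate letters are all schematic. Two questions about the contexts remain open. I have not shown that Theorem \ref{pure} holds without the assumption that $S$ relativises, nor that Theorem \ref{int} holds for first-order contexts alone.

\end{document}
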